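\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\TL}{\mathbb T_L}
\newcommand{\E}{\mathbb E}
\newcommand{\Km}{K_{\max}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Stable Separation and Super-Resolution\\ of Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
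\maketitle

\begin{abstract}
We revisit the recovery of two point source signals from the sum of their images under different random band-limited point spread functions. Li and Chi proved that atomic norm minimization succeeds once the bandwidth is nearly linear in the number of sources if the amplitudes have random signs, and nearly quadratic otherwise. We derive both statements from one elementary moment bound for the terms of a Neumann series. The argument also gives more: with at most $K$ sources per signal, a bandwidth $M\ge CK\log(2M/\eta)$ suffices with probability $1-\eta$, whatever the signs. Stability under bounded noise follows in a few lines, with smaller error bounds.
\end{abstract}

\textbf{Keywords:} super-resolution, demixing, atomic norm minimization, dual certificate, moment method

\section{Introduction}

Suppose that a sensor records two families of point sources at once, each blurred by its own band-limited point spread function:
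\begin{equation}\label{eq:time}
y(t)=\sum_{i=1}^{2}\sum_{k=1}^{K_i}a_{ik}\,g_i(t-\tau_{ik})+w(t).
\end{equation}
The functions $g_1,g_2$ are known and $w$ is noise. The amplitudes $a_{ik}\in\mathbb C$ and the locations $\tau_{ik}\in[0,1)$ are unknown. We wish to {\em separate} the two families, called modalities, and to locate their sources without restricting them to a grid.

\subsection{Motivating Applications}
Model \eqref{eq:time} describes fluorophores at different depths in a microscope, neurons that share an electrode, and users who share a multi-path channel; see \cite{LC}. Random point spread functions are most natural in the last example, where they are spreading sequences chosen by the designer.

\subsection{Related Work and Our Contributions}
For one modality, Cand\`es and Fernandez-Granda \cite{CFG} proved exact recovery of separated sources by constructing a dual polynomial. Tang, Bhaskar, Shah and Recht \cite{TBSR} perturbed this polynomial to handle randomly subsampled data, assuming random signs. Li and Chi \cite{LC,LCconf} introduced the convex program {\em AtomicDemix} for \eqref{eq:time} and analyzed it along the lines of \cite{TBSR}. Theirs is the only proof of their theorem that we know. It inverts a random block matrix by the matrix Bernstein inequality, and splits the dual polynomial and its first three derivatives into five terms each. It bounds these with concentration lemmas from \cite{TBSR}, separately for fixed and for random signs, and then examines the regions near to and far from the sources.

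It was suggested in \cite{LCconf} that random signs are only a technical requirement. For independent, identically distributed measurements, Poon, Keriven and Peyr\'e \cite{PKP} removed them by a golfing scheme. Their model does not include \eqref{eq:time}, where each frequency is observed exactly once.

Our contributions are as follows.
\begin{itemize}
\item We prove both halves of the theorem of Li and Chi by one argument, under a weaker hypothesis than either. An interpolation operator makes the perturbation of the dual polynomial vanish to second order at the sources. Hence only the maximum of the perturbation has to be estimated, and Markov's inequality with one moment bound does this.
\item The same polynomials give their stability theorem, with better error bounds and no further probabilistic work.
\item The proof is self-contained. Beyond basic analysis it quotes only Bernstein's inequality for trigonometric polynomials and the moment--cumulant formula.
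\end{itemize}

Several ideas are borrowed. The form of the dual polynomials is that of \cite{LC}. The single-modality input, Proposition~\ref{prop:single}, is essentially due to \cite{CFG,CFGnoisy}, and we reprove it in Appendix~\ref{app:single}. Expanding a certificate in a Neumann series and bounding its terms by high moments, indexed by set partitions, is the method of Cand\`es, Romberg and Tao \cite{CRT} for discrete Fourier sampling. In the stability proof we use the Bregman distance as in \cite{BO}, and we interpolate the test function as in \cite{WL}. What we add is the reduction of off-the-grid demixing to Lemma~\ref{lem:moment}, and the short proof of that lemma.

\subsection{Organization and Notations}
Section~\ref{sec:main} states the results, Sections~\ref{sec:exact} and~\ref{sec:noisy} prove them, and Section~\ref{sec:conclusion} concludes. We write $j=\sqrt{-1}$, $\langle\bp,\bx\rangle=\bx^H\bp$ and $\sign(a)=a/|a|$. The symbol $\odot$ is the entrywise product. Distances on $[0,1)$ wrap around. The letter $C$ denotes a numerical constant that need not be the same at each occurrence.

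\section{Problem Formulation and Main Results}\label{sec:main}

\subsection{Observation Model}
Let $\Omega_M=\{-2M,\dots,2M\}$ and $\bc(\tau)=(e^{-j2\pi n\tau})_{n\in\Omega_M}$. After a Fourier transform and division by the spectrum of $g_1$, model \eqref{eq:time} reads
\begin{equation}
\by=\bx_1^\star+\bg\odot\bx_2^\star+\bw,\qquad \bx_i^\star=\sum_{k=1}^{K_i}a_{ik}\bc(\tau_{ik}).
\end{equation}
The signals $\bx_i^\star$ are fixed, with $K_i\ge1$ and $a_{ik}\ne0$. Put $\Km=\max\{K_1,K_2\}$ and $\Upsilon_i=\{\tau_{i1},\dots,\tau_{iK_i}\}$. Let $\Delta$ be the least distance between two sources of the same modality. We assume throughout that
\[
\text{the entries $g_n$ of $\bg$ are i.i.d., with $|g_n|=1$ and $\E g_n=0$.}
\]
This includes the uniform distribution on the unit circle, which is the case treated in \cite{LC}.

\subsection{AtomicDemix}
The atomic norm $\|\bx\|_\cA$ is the least value of $\sum_l|a_l|$ over finite decompositions $\bx=\sum_l a_l\bc(\tau_l)$. The minimum is attained, by compactness and Carath\'eodory's theorem. The two programs of \cite{LC} are
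\begin{equation}\label{eq:exact}
\min_{\bx_1,\bx_2}\ \|\bx_1\|_\cA+\|\bx_2\|_\cA\quad\text{s.t.}\quad \by=\bx_1+\bg\odot\bx_2
\end{equation}
in the absence of noise, and
\begin{equation}\label{eq:lasso}
\min_{\bx_1,\bx_2}\ \tfrac12\|\by-\bx_1-\bg\odot\bx_2\|_2^2+\lambda_w\big(\|\bx_1\|_\cA+\|\bx_2\|_\cA\big)
\end{equation}
otherwise. Both have minimizers, since the objectives are continuous and coercive.

\subsection{Performance Guarantee in the Noise-free Case}

\begin{theorem}[Noise-free Case]\label{thm:exact}
There is a numerical constant $C$ with the following property. Let $\bw=0$, $\Delta\ge1/M$ and $\eta\in(0,1)$. If
\begin{equation}\label{eq:sample}
M\ge C\Km\log(2M/\eta),
\end{equation}
then with probability at least $1-\eta$ the pair $(\bx_1^\star,\bx_2^\star)$ is the unique solution of \eqref{eq:exact}.
\end{theorem}

\begin{remark}
Write $K_+=K_1+K_2$. The main theorem of Li and Chi \cite[Theorem 2.1]{LC} reaches this conclusion when
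\begin{equation}\label{eq:LC}
M\ge C\max\Big\{\log^2\frac{MK_+}{\eta},\ \Km\log\frac{MK_+}{\eta},\ \Km^2\log\frac{K_+}{\eta}\Big\},
\end{equation}
or when the signs of the $a_{ik}$ are i.i.d.\ and symmetric and
\[
M\ge C\max\Big\{\log^2\frac{MK_+}{\eta},\ \Km\log\frac{K_+}{\eta}\log\frac{MK_+}{\eta}\Big\}.
\]
Since $K_+\ge2$, the second entry of either maximum is at least $(\log2)\Km\log(2M/\eta)$. So Theorem~\ref{thm:exact} contains both statements; for the second, condition on the signs.
\end{remark}

\subsection{Performance Guarantee in the Noisy Case}

\begin{theorem}[Noisy Case]\label{thm:noisy}
Let $\Delta\ge1/M$ and $\eta\in(0,1)$, and assume \eqref{eq:sample}. Let $\lambda_w=C_w\sigma_w\sqrt{4M+1}$ with $C_w,\sigma_w>0$. With probability at least $1-\eta$, for all $\bw$ with $\|\bw\|_2\le\sigma_w$, every solution $(\hat\bx_1,\hat\bx_2)$ of \eqref{eq:lasso} satisfies
\begin{align}
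\frac{\|\hat\bx_1-\bx_1^\star\|_2+\|\hat\bx_2-\bx_2^\star\|_2}{\sqrt{4M+1}}&\le C_1\sigma_w\frac{\Km}{\sqrt M},\label{eq:inversion}\\
\frac{\|(\hat\bx_1+\bg\odot\hat\bx_2)-(\bx_1^\star+\bg\odot\bx_2^\star)\|_2}{\sqrt{4M+1}}&\le C_2\sigma_w\sqrt{\frac{\Km}{M}},\label{eq:denoising}
\end{align}
where $C_1$ and $C_2$ depend only on $C_w$.
\end{theorem}

This contains \cite[Theorem 2.2]{LC}, which assumes \eqref{eq:LC} and bounds the same two errors by constant multiples of $\sigma_w(\Km^3\log M)^{1/2}$ and $\sigma_w(\Km^3\log M/M)^{1/4}$.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We first state optimality conditions. We then meet them by solving one linear equation, $(I+T)v=h$, where $T$ describes the interference between the modalities. Finally, we show that the Neumann series for this equation converges quickly.

\subsection{Optimality Conditions using Dual Polynomials}
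Let $\cP$ be the space of trigonometric polynomials $f(\tau)=\sum_{n\in\Omega_M}f_ne^{j2\pi n\tau}$. Call $\Phi=(\Phi_1,\Phi_2)\in\cP^2$ a {\em dual pair with vector $\bp$} if $\Phi_1$ and $\Phi_2$ have coefficient vectors $\bp$ and $\bar\bg\odot\bp$. Let $\cH_0$ be the basis of $\cP^2$ formed by the pairs $(e^{j2\pi n\tau},0)$ and $(0,e^{j2\pi n\tau})$, $n\in\Omega_M$. Put
\[
d_i(\tau)=\min\{1,\,M\dist(\tau,\Upsilon_i)\}.
\]

\begin{prop}\label{prop:opt}
Suppose that, for some $\gamma,\Gamma>0$,
\begin{enumerate}
\item[(i)] there is a dual pair $\Phi$ with $\Phi_i(\tau_{ik})=\sign(a_{ik})$ and $|\Phi_i|\le1-\gamma d_i^2$ for all $i,k$;
\item[(ii)] for each $h\in\cH_0$ there is a dual pair $\Phi^h$ with $|\Phi^h_i-h_i|\le\Gamma d_i^2$ for $i=1,2$.
\end{enumerate}
If $\bw=0$, then $(\bx_1^\star,\bx_2^\star)$ is the unique solution of \eqref{eq:exact}.
\end{prop}

\begin{proof}
Take any two vectors $\hat\bx_i=\sum_l\hat a_{il}\bc(\hat\tau_{il})$, decomposed so that $\sum_l|\hat a_{il}|=\|\hat\bx_i\|_\cA$. Set
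\[
\be_i=\hat\bx_i-\bx_i^\star,\qquad \bz=\be_1+\bg\odot\be_2,\qquad D=\sum_{i,l}|\hat a_{il}|\,d_i(\hat\tau_{il})^2 .
\]
If $f\in\cP^2$ has coefficient vectors $\boldsymbol f_1,\boldsymbol f_2$, then
\[
\sum_i\langle\boldsymbol f_i,\be_i\rangle=\sum_{i,l}\overline{\hat a_{il}}\,f_i(\hat\tau_{il})-\sum_{i,k}\overline{a_{ik}}\,f_i(\tau_{ik}).
\]
For a dual pair with vector $\bp$, the left side is $\langle\bp,\bz\rangle$. Let $\bp$ and $\bp^h$ be the vectors of $\Phi$ and $\Phi^h$. The choice $f=\Phi$, together with $\sum_k|a_{ik}|\ge\|\bx_i^\star\|_\cA$, gives
\begin{equation}\label{eq:gap}
\gamma D+\operatorname{Re}\langle\bp,\bz\rangle\le\sum_i\big(\|\hat\bx_i\|_\cA-\|\bx_i^\star\|_\cA\big).
\end{equation}
The pairs $f=\Phi^h-h$ vanish at the true locations, and they give
\begin{equation}\label{eq:entry}
\max_{i,n}|e_{i,n}|\le\Gamma D+\|\bz\|_2\max_{h\in\cH_0}\|\bp^h\|_2 .
\end{equation}
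If $(\hat\bx_1,\hat\bx_2)$ solves \eqref{eq:exact}, then $\bz=0$ and the right side of \eqref{eq:gap} is at most zero. Hence $D=0$, and \eqref{eq:entry} gives $\be_1=\be_2=0$.
\end{proof}

\subsection{Constructing the Dual Certificate}
Let $L=13M$ and $\TL=\{0,1/L,\dots,(L-1)/L\}$. For $f\in\cP$ put $\|f\|=\max_{t\in\TL}|f(t)|$, and for a pair take the larger of the two norms. Every point is within $1/(2L)$ of $\TL$, and $2\pi M/L<1/2$. Bernstein's inequality (Lemma~\ref{lem:bernstein}) and discrete Fourier inversion therefore give
\begin{equation}\label{eq:grid}
\sup_\tau|f(\tau)|\le2\|f\|,\qquad |f_n|\le\|f\|,\qquad \sum_n|f_n|^2=\frac1L\sum_{t\in\TL}|f(t)|^2 .
\end{equation}

The next proposition is deterministic and treats one modality at a time. In it, $A_if$ is a Hermite interpolant of $f$ made of bumps centered on $\Upsilon_i$, and $q_i$ is the certificate of \cite{CFG}, up to a small change of kernel. The proof is in Appendix~\ref{app:single}.

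\begin{prop}\label{prop:single}
Let $\Delta\ge1/M$. There are a numerical constant $\alpha\ge1$, linear maps $A_i:\cP\to\cP$ and polynomials $q_i\in\cP$, for $i=1,2$, such that:
\begin{enumerate}
\item[(a)] $|f-A_if|\le\alpha\|f\|\,d_i^2$ for all $f\in\cP$;
\item[(b)] $A_if(s)=\sum_{t\in\TL}A_i(s,t)f(t)$ for $f\in\cP$ and $s\in\TL$, where the matrix satisfies
\[
\max_s\sum_t|A_i(s,t)|\le\alpha,\qquad \sum_{s,t}|A_i(s,t)|\le\alpha\Km ;
\]
\item[(c)] $A_iq_i=q_i$, $\ q_i(\tau_{ik})=\sign(a_{ik})$ for all $k$, and $|q_i|\le1-d_i^2/\alpha$.
\end{enumerate}
\end{prop}

Let $G:\cP\to\cP$ multiply the $n$th coefficient by $g_n$. The dual pairs are exactly the pairs with $\Phi_1=G\Phi_2$. On $\cP^2$ define
\[
Av=(A_1v_1,\ A_2v_2),\qquad Tv=(GA_2v_2,\ G^{-1}A_1v_1).
\]
Then $Av+Tv$ is a dual pair for every $v$. Consequently,
\begin{equation}\label{eq:lift}
\text{if}\quad (I+T)v=h,\quad\text{then}\quad \Phi^h:=Av+Tv=h-(I-A)v\quad\text{is a dual pair.}
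\end{equation}
By (a), the error $(I-A)v$ already has the quadratic decay that Proposition~\ref{prop:opt} asks for. It remains to solve $(I+T)v=h$ with $v$ close to $h$.

\subsection{Bounding the Interference}

\begin{lemma}\label{lem:moment}
Let $h\in\cP^2$ be deterministic with $\|h\|\le1$, and let $k,m$ be positive integers with $4km\Km\le L$. For $i\in\{1,2\}$ and $t\in\TL$,
\[
\E\,\big|(T^kh)_i(t)\big|^{2m}\le\Big(\frac{16\alpha^2km\Km}{L}\Big)^{km}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: expansion.} Draw further independent copies of $g_0$, so that $g_n$ is defined for the $L$ integers $-2M\le n<L-2M$. With $n$ running over these integers, $G^{\pm1}$ acts on grid values through the matrix $L^{-1}\sum_ng_n^{\pm1}e^{j2\pi n(u-s)}$, $u,s\in\TL$.

The number $X=(T^kh)_i(t)$ is obtained by applying $k$ factors of the form $G^{\pm1}A_1$ or $G^{\pm1}A_2$ to a component of $h$. So $|X|^{2m}=X^m\bar X^m$ contains $r=2km$ such factors, which we number from left to right. Writing out the matrix products gives
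\[
|X|^{2m}=\sum_{s_1,t_1,\dots,s_r,t_r\in\TL}W\prod_{l=1}^rZ_l,\qquad Z_l=\frac1L\sum_ng_n^{\pm1}e^{\pm j2\pi n(u_l-s_l)} .
\]
Here $u_l=t$ if the $l$th factor begins a copy of $X$ or $\bar X$, and $u_l=t_{l-1}$ otherwise. The signs and the modality $i_l$ of the $l$th factor depend only on $l$. The weight $W$ is deterministic, and $|W|\le\prod_l|A_{i_l}(s_l,t_l)|$.

{\bf Step 2: expectation.} By Lemma~\ref{lem:cumulant}, $\E\prod_lZ_l=\sum_\Pi\prod_{B\in\Pi}\kappa(Z_l:l\in B)$, where $\Pi$ runs over the partitions of $\{1,\dots,r\}$. Expand the cumulant of a block $B$ by multilinearity. The $g_n$ are independent, so only terms with one common frequency $n$ survive. They are identically distributed, so
\[
\kappa(Z_l:l\in B)=\frac{\kappa_B}{L^{|B|}}\sum_ne^{j2\pi n\sum_{l\in B}\pm(u_l-s_l)}
=\frac{\kappa_B}{L^{|B|-1}}\,\mathbf 1\Big\{\sum_{l\in B}\pm(u_l-s_l)\in\mathbb Z\Big\},
\]
where $\kappa_B=\kappa(g_0^{\pm1}:l\in B)$. Lemma~\ref{lem:cumulant} gives $|\kappa_B|\le2^{|B|-1}(|B|-1)!$. Also $\kappa_B=0$ if $|B|=1$, because $\E g_0=0$. Thus only partitions without singletons contribute, and these have $|\Pi|\le r/2$.

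{\bf Step 3: summation over the grid.} Fix $\Pi$. If $l$ is the largest element of its block, the indicator of that block determines $s_l$ from the variables of smaller index. Sum over $(s_l,t_l)$ in the order $l=r,r-1,\dots,1$, using Proposition~\ref{prop:single}(b). When $s_l$ is determined we sum one row of $|A_{i_l}|$ and get at most $\alpha$. Otherwise we sum the whole matrix and get at most $\alpha\Km$. The product of these bounds is $\alpha^r\Km^{r-|\Pi|}$. Hence
\[
\E|X|^{2m}\le\alpha^r\sum_{\Pi:\,|\Pi|\le r/2}\ \prod_{B\in\Pi}(|B|-1)!\,\Big(\frac{2\Km}{L}\Big)^{|B|-1}.
\]

{\bf Step 4: summation over partitions.} Choose the blocks in the order of their least elements. There are at most $2^r$ possible sequences of sizes. The least element of each block is forced, so a block of size $b$ can be chosen in at most $r^{b-1}/(b-1)!$ ways, which cancels the factorial. With $\theta=2r\Km/L\le1$, each sequence of sizes thus contributes at most $\theta^{r-|\Pi|}\le\theta^{r/2}$ to the sum. Therefore $\E|X|^{2m}\le(2\alpha)^r\theta^{r/2}$, which is the claim.
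\end{proof}

\subsection{Invertibility of $I+T$}
Put $q=(q_1,q_2)$, $\cH=\cH_0\cup\{q\}$ and $\epsilon=1/(8\alpha^2)$. Every $h\in\cH$ has $\|h\|\le1$.

\begin{prop}\label{prop:inv}
Assume \eqref{eq:sample} with $C$ large enough. With probability at least $1-\eta$, the map $I+T$ is invertible and $\|(I+T)^{-1}h-h\|\le4\epsilon$ for all $h\in\cH$.
\end{prop}

\begin{proof}
Let $k_0=\lceil12\log(2M/\eta)\rceil$. By \eqref{eq:sample} we have $32\alpha^2k_0\Km/L\le\epsilon^2/e$. For $1\le k\le k_0$ take $m=\lceil k_0/k\rceil$, so that $k_0\le km\le2k_0$. Lemma~\ref{lem:moment} and Markov's inequality give
\[
\mathbb P\big\{|(T^kh)_i(t)|>\epsilon^k\big\}\le e^{-km}\le e^{-k_0}\le(\eta/2M)^{12}.
\]
There are $|\cH|\cdot2L\cdot k_0\le11M\cdot26M\cdot13M<2^{12}M^3$ choices of $(h,i,t,k)$. So with probability at least $1-\eta$,
\[
\|T^kh\|\le\epsilon^k\qquad\text{for all }h\in\cH\text{ and }1\le k\le k_0 .
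\]
On this event, expand any $f\in\cP^2$ in the basis $\cH_0$. Its coefficients are at most $\|f\|$ in modulus by \eqref{eq:grid}, so $\|T^{k_0}f\|\le10M\epsilon^{k_0}\|f\|\le\frac12\|f\|$. Hence $\sum_{k\ge0}(-T)^k$ converges to $(I+T)^{-1}$. For $h\in\cH$,
\[
\|(I+T)^{-1}h-h\|\le\sum_{s\ge0}\sum_{k=1}^{k_0}\|T^{sk_0}T^kh\|\le\sum_{s\ge0}2^{-s}\sum_{k\ge1}\epsilon^k\le4\epsilon .\qedhere
\]
\end{proof}

\subsection{Finishing the Proof}\label{sec:finish}
Work on the event of Proposition~\ref{prop:inv}. For $h\in\cH$ let $v=(I+T)^{-1}h$, so that $\|v\|\le2$, and let $\Phi^h$ be the dual pair in \eqref{eq:lift}. Proposition~\ref{prop:single}(a) gives $|\Phi_i^h-h_i|\le2\alpha d_i^2$. This is condition (ii) of Proposition~\ref{prop:opt}, with $\Gamma=2\alpha$.

For $h=q$ we have $Aq=q$, so $(I-A)v=(I-A)(v-q)$. Therefore
\[
|\Phi^q_i-q_i|\le4\epsilon\alpha\,d_i^2=\frac{d_i^2}{2\alpha}.
\]
By Proposition~\ref{prop:single}(c), the pair $\Phi=\Phi^q$ satisfies condition (i) with $\gamma=1/(2\alpha)$. This proves Theorem~\ref{thm:exact}.\qed

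\section{Proof of Theorem~\ref{thm:noisy}}\label{sec:noisy}

We keep the event and the dual pairs of Section~\ref{sec:finish}, none of which depend on $\bw$. Since $\Phi_1^h=A_1v_1+GA_2v_2$ and $\|v\|\le2$, the last identity in \eqref{eq:grid} and Proposition~\ref{prop:single}(b) give
\[
\|\bp^h\|_2\le\sum_{i=1}^2\Big(\frac1L\sum_{s\in\TL}|A_iv_i(s)|^2\Big)^{1/2}\le4\alpha\sqrt{\frac{\Km}{L}}=:\rho\qquad\text{for all }h\in\cH .
\]
Let $(\hat\bx_1,\hat\bx_2)$ solve \eqref{eq:lasso}, and define $\be_i$, $\bz$ and $D$ as in the proof of Proposition~\ref{prop:opt}. Comparing its objective value with that of $(\bx_1^\star,\bx_2^\star)$ gives
\[
\tfrac12\|\bw-\bz\|_2^2+\lambda_w\sum_i\big(\|\hat\bx_i\|_\cA-\|\bx_i^\star\|_\cA\big)\le\tfrac12\|\bw\|_2^2 .
\]
Insert \eqref{eq:gap}, which holds for arbitrary vectors $\hat\bx_i$. With $S=\sigma_w+\lambda_w\rho$ we get
\[
\tfrac12\|\bz\|_2^2+\frac{\lambda_wD}{2\alpha}\le\operatorname{Re}\langle\bw-\lambda_w\bp^q,\bz\rangle\le S\|\bz\|_2 .
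\]
Hence $\|\bz\|_2\le2S$ and $D\le\alpha S^2/\lambda_w$. Since $S\le C(1+C_w)\sigma_w\sqrt{\Km}$, the first bound is \eqref{eq:denoising}. By \eqref{eq:entry},
\[
\max_{i,n}|e_{i,n}|\le\frac{2\alpha^2S^2}{\lambda_w}+2\rho S\le C\,\frac{(1+C_w)^2}{C_w}\,\sigma_w\frac{\Km}{\sqrt M},
\]
which implies \eqref{eq:inversion}.\qed

\section{Conclusions}\label{sec:conclusion}
Exact and stable recovery by AtomicDemix follow from the identity \eqref{eq:lift} and one moment bound. The bound sees the sources only through two absolute sums of an interpolation matrix, which is why the signs play no role. We have not optimized the constants. As in \cite{LC}, the probability refers to a fixed pair of signals. We do not address whether, under \eqref{eq:sample}, a single draw of $\bg$ serves all separated signals at once.

\appendix

\section{Useful Lemmas}

\begin{lemma}[Bernstein's inequality {\cite[Chapter X]{Z}}]\label{lem:bernstein}
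If $f\in\cP$, then $\sup|f'|\le4\pi M\sup|f|$.
\end{lemma}

For bounded complex random variables indexed by a finite set $B$, the joint cumulant is
\[
\kappa(Z_l:l\in B)=\sum_\Sigma(-1)^{|\Sigma|-1}(|\Sigma|-1)!\prod_{S\in\Sigma}\E\prod_{l\in S}Z_l ,
\]
where $\Sigma$ runs over the partitions of $B$.

\begin{lemma}[Moment--cumulant formula]\label{lem:cumulant}
The joint cumulant is multilinear, and it vanishes if its arguments split into two nonempty independent families. Moreover,
\[
\E\prod_{l=1}^rZ_l=\sum_\Pi\prod_{B\in\Pi}\kappa(Z_l:l\in B),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,r\}$. If all $|Z_l|\le1$, then $|\kappa(Z_l:l\in B)|\le2^{|B|-1}(|B|-1)!$.
\end{lemma}

All but the last assertion are standard \cite[Chapter 3]{PT}. For the last, $\sum_\Sigma(|\Sigma|-1)!$ counts the ordered partitions of $B$ whose first part contains $\min B$. Each of these arises by listing $B$ with $\min B$ first, in one of $(|B|-1)!$ ways, and then cutting the list, in one of $2^{|B|-1}$ ways.

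\section{Proof of Proposition~\ref{prop:single}}\label{app:single}

We follow the construction of \cite{CFG}, transferred to the real line. Fix $i$, and use the variable $x=M\tau$. The set $\Lambda=M(\Upsilon_i+\mathbb Z)$ is $M$-periodic, its points are at least $1$ apart, and $d_i=\min\{1,\dist(x,\Lambda)\}$.

\paragraph{The kernel.} Let
\[
F(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^4=1-\tfrac23\pi^2x^2+\tfrac15\pi^4x^4-\cdots .
\]
Its Fourier transform is a continuous probability density supported on $[-2,2]$. So $|F''|$ and $|F^{(4)}|$ are largest at $0$, where they equal $4\pi^2/3$ and $24\pi^4/5$. The Cauchy--Schwarz inequality for this density and Taylor's formula then give
\begin{equation}\label{eq:global}
|F'|\le3.7,\quad |F''|\le13.2,\quad |F'''|\le80,\qquad\text{and}\quad F(x)\le1-5.3x^2\ \text{ for }|x|\le\tfrac14 .
\end{equation}
The first three derivatives of $\sin^4\pi x=\frac38-\frac12\cos2\pi x+\frac18\cos4\pi x$ are bounded by $3\pi/2$, $4\pi^2$ and $12\pi^3$. By Leibniz's rule,
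\begin{equation}\label{eq:tail}
|F^{(l)}(x)|\le b_l(\pi x)^{-4}\quad\text{for }|x|\ge\tfrac34,\qquad (b_0,b_1,b_2,b_3)=(1,\,11,\,126,\,1800).
\end{equation}
If $\lambda\in\Lambda$ and $x=\lambda+t$ with $|t|\le\frac14$, separation gives
\begin{equation}\label{eq:sum}
\sum_{\lambda'\in\Lambda\setminus\{\lambda\}}(\pi(x-\lambda'))^{-4}\le\sum_{n\ne0}(\pi(n-t))^{-4}.
\end{equation}
The right side equals $1/45$ at $t=0$. It is even and convex, so it never exceeds its value at $t=\frac14$, which is $8/3-256/\pi^4<0.04$.

\paragraph{Interpolation.} For $M$-periodic coefficients $\mu_\lambda,\nu_\lambda$, consider
\[
\phi(x)=\sum_{\lambda\in\Lambda}\big[\mu_\lambda F(x-\lambda)+\nu_\lambda F'(x-\lambda)\big].
\]
By Poisson summation, $\tau\mapsto\phi(M\tau)$ belongs to $\cP$. Let $\mu,\nu,U,U'$ be the maxima over $\Lambda$ of $|\mu_\lambda|$, $|\nu_\lambda|$, $|\phi(\lambda)|$, $|\phi'(\lambda)|$. Evaluating $\phi$ and $\phi'$ at $\lambda$, and using \eqref{eq:tail} and \eqref{eq:sum}, we find
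\[
|\mu_\lambda-\phi(\lambda)|\le\frac{\mu+11\nu}{45},\qquad \Big|\frac{4\pi^2}{3}\nu_\lambda+\phi'(\lambda)\Big|\le\frac{11\mu+126\nu}{45}.
\]
These imply, in turn,
\begin{equation}\label{eq:coef}
\nu\le0.024\mu+0.1U',\qquad |\mu_\lambda-\phi(\lambda)|\le0.029\mu+0.03U',\qquad \mu\le1.03\,(U+0.03U').
\end{equation}
So the linear map from the $2K_i$ coefficients to the $2K_i$ data $\phi(\lambda),\phi'(\lambda)$ is injective, hence bijective. Define $A_if$ as the $\phi$ that has the same values and first derivatives as $f$ on $\Upsilon_i$. Define $q_i$ as the $\phi$ with values $\sign(a_{ik})$ and zero derivatives there. Clearly $A_iq_i=q_i$.

\paragraph{Parts (a) and (b).} For $\phi=A_if$, Lemma~\ref{lem:bernstein} and \eqref{eq:grid} give $U+U'\le C\|f\|$. Hence, by \eqref{eq:coef} and the decay of $F$ and $F'$,
\[
|A_if(\tau)|\le\omega(\tau)\|f\|,\qquad \omega(\tau)=C\sum_{\lambda\in\Lambda}(1+|M\tau-\lambda|)^{-4}.
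\]
Separation gives $\omega\le C$, and periodicity gives
\[
\sum_{s\in\TL}\omega(s)=C\sum_{k=1}^{K_i}\sum_{n\in\mathbb Z}(1+|n/13-M\tau_{ik}|)^{-4}\le CK_i .
\]
Identify $\cP$, through grid values, with a subspace of $\mathbb C^L$ under the maximum norm. By the Hahn--Banach theorem, the functional $f\mapsto A_if(s)$ is represented by a row vector of $\ell_1$ norm at most $\omega(s)$. This proves (b).

The polynomial $f-A_if$ is bounded by $C\|f\|$ and has double zeros on $\Upsilon_i$. By Lemma~\ref{lem:bernstein}, its second derivative in $x$ is also bounded by $C\|f\|$. Taylor's formula gives (a).

\paragraph{Part (c).} For $\phi=q_i$, \eqref{eq:coef} gives $\mu\le1.03$, $\nu\le0.025$ and $|\mu_\lambda-\phi(\lambda)|\le0.03$.

Suppose first that $|x-\lambda|\le\frac14$ for some $\lambda\in\Lambda$. The function $R(x)=\phi(x)-\phi(\lambda)F(x-\lambda)$ has a double zero at $\lambda$. On this interval, \eqref{eq:global}--\eqref{eq:sum} give
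\[
|R''|\le0.03\cdot13.2+0.025\cdot80+0.04\,(1.03\cdot126+0.025\cdot1800)<10 .
\]
Hence $|\phi(x)|\le F(x-\lambda)+5(x-\lambda)^2\le1-0.3(x-\lambda)^2$.

Suppose now that $\dist(x,\Lambda)\ge\frac14$. We have $|\phi(x)|\le\sum_\lambda\psi(x-\lambda)$, where $\psi=1.03F+0.025|F'|$. For $|t|\ge\frac14$ we have $F(t)\le64/\pi^4$, so $\psi(t)\le0.78$. For $|t|\ge0.4$, Leibniz's rule gives $|F'(t)|\le14.8(\pi t)^{-4}$, so $\psi(t)\le1.4(\pi t)^{-4}$.

Let $t\le t'$ be the distances from $x$ to its neighbors in $\Lambda$ on the two sides, so that $t+t'\ge1$. All other points of $\Lambda$ contribute at most $1.4/45<0.04$. The two neighbors contribute at most
\[
1.4\big[(0.4\pi)^{-4}+(0.5\pi)^{-4}\big]<0.9\quad\text{if }t\ge0.4,\qquad 0.78+1.4(0.6\pi)^{-4}<0.9\quad\text{if }t<0.4 .
\]
Thus $|\phi(x)|\le0.94$.

In both cases $|q_i|\le1-0.06\,d_i^2$. Taking $\alpha$ large enough completes the proof.\qed

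\end{document}
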